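\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ei}{\mathcal{E}_{\rm int}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\begin{document}

\title{Universality of the backreaction Casimir force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the algebraic theory of the Casimir effect the force is derived from the energy of the free field, evaluated in the ground state of a softened dynamics. This force has been computed for special models of plates and of point-like centres. For conducting plates it was found to depend on the model and to diverge when the softening is removed. We prove that it has a universal limit for any finite number of bodies of arbitrary shape, both for the Dirichlet scalar field and for the electromagnetic field with the charges of the conductors included. The models need only be localized, be uniformly stable, and reproduce the sharp dynamics. All forces and torques then tend to those of the determinant formula, which for conducting plates is Casimir's law. For scalar plates we obtain a complete large-distance expansion, with or without uniform stability. The Neumann anomaly is traced to a zero-energy resonance and is shown to be unavoidable in localized models.
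\end{abstract}
\maketitle

Casimir found the force $-\pi^2/240a^4$ per unit area between conducting plates by comparing sums of zero-point energies \cite{cas} (we put $\hbar=c=1$). The modern form of his calculation is a determinant formula for bodies of any shape \cite{tgtg}. It has been made rigorous as a relative trace \cite{hsw,sw}, and for the scalar field it is known to agree with the force given by the stress tensor \cite{fs}. The rigorous versions take sharp boundary conditions as given. Herdegen pointed out that sharp boundaries in different positions cannot be described in one algebra and one representation \cite{her,her1}. He proposed to soften the dynamics until they can, and to obtain the force from the expectation value of the free Hamiltonian in the resulting ground state. For a class of models of Dirichlet plates he found the scalar force $-\pi^2/480a^4+o(a^{-4})$, and he suggested that this term does not depend on the class.

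Later work cast doubt on any general statement of this kind. For Neumann plates, and for the electromagnetic field reduced to a Dirichlet and a Neumann problem, the energy contains a model-dependent term in $a^{-2}$ which diverges in the sharp limit \cite{her2}. Herdegen and Stopa met the same term with nonlocal potentials of rank one, and regarded its absence in the Dirichlet case as accidental \cite{hs}. Ziemian treated two point-like centres \cite{zie}. We know of no criterion for universality in this theory, and of no result in it for extended bodies other than planes.

Here we supply both. Statement (I) below is an exact formula for the energy. Statement (II), the main result, gives the universal limit for arbitrary bodies and for both fields. Statement (III) classifies scalar plates, and an example shows that the stability hypothesis of (II) cannot be dropped.

We start with the models. For the scalar field let $\K=L^2(\mathbb{R}^3)$ and $h_0^2=-\Delta$. For the electromagnetic field let $\K=L^2(\mathbb{R}^3,\mathbb{C}^3)$ and $h_0^2=\operatorname{curl}\operatorname{curl}$; the field $\phi$ is then the vector potential in the temporal gauge, and its momentum $\pi$ is minus the electric field. The modified dynamics is
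\begin{equation}
 \ddot\phi+h^2\phi=0,\qquad h^2=h_0^2+V .
\end{equation}
A \emph{model} is a selfadjoint operator $V$ commuting with complex conjugation, of trace class in the scalar case and of finite rank in the electromagnetic case, such that
\begin{equation}\label{mod}
 V=1_K V 1_K,\qquad V\geq-\theta h_0^2
\end{equation}
for some compact set $K$ and some $\theta\in[0,1)$. We say that $V$ is localized in $K$ and has stability constant $\theta$. Nonnegative models have $\theta=0$.

In the electromagnetic case $-V\phi$ is a current of London type. A model $V=\sum_\alpha\kb{j_\alpha}$ describes a plasma with finitely many current modes, and $\frac12(\phi,V\phi)$ is its kinetic energy (compare the plasma sheets of Ref.~\cite{pla}). These currents may carry charge. Let $\K_T$ be the transverse subspace and $\mathcal{C}$ the longitudinal projection of $\operatorname{Ran}V$. Both $h_0$ and $h$ vanish on the orthogonal complement of $\K_T\oplus\mathcal{C}$, which is pure gauge and is discarded. The quantum variables are those of the free field together with $\dim\mathcal{C}$ canonical pairs for the charges; the latter are an addition to the scheme of Ref.~\cite{her1}. A current has no longitudinal part exactly when its divergence vanishes, so $\dim\mathcal{C}$ is additive over disjoint bodies. Hence the algebra, and its representation as the product of the Fock and Schr\"odinger representations, do not depend on the positions of the bodies. In the scalar case we put $\K_T=\K$ and $\mathcal{C}=0$.

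We first check that the ground state of $h$ lies in this representation. The latter is the ground state representation of the operator $\hat h$ equal to $h_0$ on $\K_T$ and to $1$ on $\mathcal{C}$. By Hardy's inequality $1_K\hat h^{-1}$ is bounded, so $Y_0=\hat h^{-1}(h^2-\hat h^2)\hat h^{-1}$ is of trace class, and $1+Y_0\geq0$. If $(1+Y_0)\xi=0$, then by (\ref{mod}) the field $u=\hat h^{-1}\xi$ has no transverse part. Thus $u\in\mathcal{C}$ and $Vu=h^2u=0$, which gives $u\perp\mathcal{C}$ and $u=0$. It follows that $c\hat h^2\leq h^2\leq C\hat h^2$ with positive constants. By operator monotonicity $h^{1/2}\hat h^{-1/2}$ and its inverse are bounded. All evolutions are therefore defined on the Weyl algebra over the real part of $\mathcal{D}(\hat h)\oplus\mathcal{D}(\hat h^{-1/2})$.

Under these conditions Shale's criterion \cite{sha,her1} says that the two ground state representations are equivalent if and only if $Z=\hat h^{-1/2}(h-\hat h)h^{-1/2}$ is Hilbert--Schmidt. The operator $Y=Y_0\hat h h^{-1}$ is of trace class, and $\hat hZ+Zh=\hat h^{1/2}Yh^{1/2}$ as forms. Hence
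\[
 Z=\int_0^\infty e^{-t\hat h}\hat h^{1/2}\,Y\,h^{1/2}e^{-th}\,dt .
\]
We have $\int_0^\infty\|h^{1/2}e^{-th}\xi\|^2dt=\frac12\|\xi\|^2$, and likewise for $\hat h$. Expanding $Y$ in operators of rank one and using the Schwarz inequality, we get $\|Z\|_1\leq\frac12\|Y\|_1$ for the trace norms. So the ground state is a vector $\Omega$ in the fixed representation.

As in Ref.~\cite{her}, the force is derived from the energy of the field alone. With a real orthonormal basis $e_n\in\mathcal{D}(h_0)$ adapted to $\K_T\oplus\mathcal{C}$, this is
\[
 H_0=\tfrac12\sum_n\big[\pi(e_n)^2+\phi(h_0e_n)^2-(e_n,h_0e_n)\big].
\]
For the electromagnetic field it is $\frac12\int(\vec E^2+\vec B^2)$, normal ordered in the photons and including the Coulomb field. In the state $\Omega$ the covariances of $\phi$ and $\pi$ are $\frac12h^{-1}$ and $\frac12h$, so
\begin{equation}\label{en}
 \E(V)\equiv(\Omega,H_0\Omega)=\tfrac14\sum_n\big[(e_n,he_n)+(h_0e_n,h^{-1}h_0e_n)-2(e_n,h_0e_n)\big].
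\end{equation}
For $\kappa>0$ put $G_0=(h_0^2+\kappa^2)^{-1}$, $G=(h^2+\kappa^2)^{-1}$, and
\[
 X=G_0^{1/2}VG_0^{1/2},\qquad R=X(1+X)^{-1},\qquad D=G_0-G=G_0^{1/2}RG_0^{1/2}.
\]
From (\ref{mod}) we have $X\geq-\theta$, that is
\begin{equation}\label{Rb}
 0\leq1-R\leq(1-\theta)^{-1}.
\end{equation}

\medskip\noindent\textbf{(I)} \emph{The energy of every model is finite, and}
\begin{equation}\label{I}
 \E(V)=\frac1{2\pi}\int_0^\infty\big[\log\det(1+X)-\Tr R\big]\,d\kappa .
\end{equation}

To see this, note that $\|X\|_1\leq\kappa^{-2}\|V\|_1$. In addition, $\|X\|_1$ is bounded in the scalar case, by Hardy's inequality, and the rank of $X$ is bounded in the electromagnetic case. Hence $\|R\|_1\leq C(1+\kappa^2)^{-1}$ and $|\log\det(1+X)|\leq C\log(1+\kappa^{-2})$. The identity $x^{-1}=\frac2\pi\int_0^\infty(x^2+\kappa^2)^{-1}d\kappa$ turns the $n$th bracket in (\ref{en}) into
\[
 \frac2\pi\int_0^\infty\big[\kappa^2(e_n,De_n)-(h_0e_n,Dh_0e_n)\big]\,d\kappa .
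\]
The trace norms of $\kappa^2D$ and $h_0Dh_0$ are at most $\|R\|_1$, so we may sum under the integral. As $\Tr h_0Dh_0=\Tr R-\kappa^2\Tr D$, we obtain $\E=(2\pi)^{-1}\int(2\kappa^2\Tr D-\Tr R)\,d\kappa$. Finally, $\partial_\kappa\log\det(1+X)=-2\kappa\Tr D$. An integration by parts, whose boundary terms vanish by the bound above, gives (\ref{I}).

The first term of (\ref{I}) is the usual zero-point energy. The second subtracts its derivative with respect to the coupling constant, as the Hellmann--Feynman theorem suggests. The question of universality is whether the second term exerts a force in the sharp limit.

To describe that limit we use currents. Let $\mathcal{J}$ be the completion of $\K$ in the norm $\|j\|_\kappa=\|G_0^{1/2}j\|$. It is a space of distributions, independent of $\kappa$ as a set. With $g=(-\Delta+\kappa^2)^{-1}$, a Fourier transformation shows that
\begin{equation}\label{four}
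 \|j\|_\kappa^2=\sum_\mu(j_\mu,g\,j_\mu).
\end{equation}
In the scalar case the only component $j_\mu$ is $j$ itself. In the electromagnetic case there are four: the components of $j$, and $\kappa^{-1}\operatorname{div}j$. All of them are supported where $j$ is, which lets us treat the two fields together.

Let $P_K$ be the orthogonal projection in $\K$ onto $\{G_0^{1/2}j:\ j\in\mathcal{J},\ \operatorname{supp}j\subset K\}$. A model localized in $K$ has $R=P_KRP_K$. The sharp dynamics is defined by the form $\|h_0u\|^2$ on the closure of the smooth fields with compact support outside $K$. This is the Dirichlet or the perfect conductor condition. The closure in question is the annihilator of the currents supported in $K$, so the sharp resolvent, extended by zero on $K$, is
\begin{equation}\label{GK}
 G_K=G_0^{1/2}(1-P_K)G_0^{1/2}.
\end{equation}

Now take compact sets $K_1,\dots,K_N$, with no regularity assumed. A configuration is a list $a=(a_1,\dots,a_N)$ of Euclidean motions for which the sets $a_iK_i$ are disjoint. Let $\mathcal{A}$ be an open, relatively compact subset of the manifold of configurations. Choose $\epsilon_0,b>0$ so that the $2\epsilon_0$-neighbourhoods of the bodies stay at mutual distances greater than $b$ on $\mathcal{A}$. Let $V_i$ be a model localized in the closed $\epsilon_0$-neighbourhood of $K_i$, and let $Q_i$ be the projection belonging to that neighbourhood. With $U_i$ the unitary operator of the motion $a_i$, the assembled system is $V=\sum_iU_iV_iU_i^*$, which we assume to be stable too. The energies $\E(V_i)$ do not depend on $a$, so all forces and torques are derivatives of
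\[
 \Ei(a)=\E(V)-\sum_i\E(V_i).
\]

Define $J:\bigoplus_iQ_i\K\to\K$ by $J(\psi_i)=\sum_iU_i\psi_i$, and write $\Gamma=J^*J=1+W$. The blocks of $W$ are $Q_iU_i^*U_jQ_j$ for $i\neq j$, and zero on the diagonal. Let $\bX$, $\bR$ and $\bP$ be the direct sums of the $X_i$, $R_i$ and $P_{K_i}$. Then $X=J\bX J^*$, and we have the familiar factorization \cite{tgtg}
\[
 \det(1+X)=\det(1+\bX\Gamma)=\det(1+\bX)\det(1+\bR W).
\]
When $V$ is replaced by $\lambda V$, the $\lambda$-derivatives of $\log\det(1+X)$ and of $\bR$ at $\lambda=1$ are $\Tr R$ and $\bR-\bR^2$. Therefore (\ref{I}) gives
\begin{equation}\label{int}
 \Ei=\frac1{2\pi}\int_0^\infty\Big\{\log\det(1+\bR W)-\Tr\big[(1+\bR W)^{-1}(\bR-\bR^2)W\big]\Big\}\,d\kappa .
\end{equation}

We need three estimates. They are uniform in $\kappa>0$ and $a\in\mathcal{A}$, and depend on the models only through the stability constant $\theta$ of $V$:
\begin{equation}\label{est}
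 \Gamma\geq\gamma>0,\qquad \|\partial_a^\alpha W\|_1\leq C_\alpha e^{-b\kappa/2},\qquad
 \|(1+\bR W)^{-1}\|\leq\frac1\gamma\Big(1+\frac N{1-\theta}\Big).
\end{equation}
For the first, let $\chi_i$ be smooth, supported in the $2\epsilon_0$-neighbourhood of $K_i$, and equal to one near its closed $\epsilon_0$-neighbourhood. By Hardy's inequality, multiplication by $\chi_i$ is bounded in the norm $(\|\nabla u\|^2+\kappa^2\|u\|^2)^{1/2}$, uniformly in $\kappa$. By duality the same holds in the norm $\|g^{1/2}\cdot\|$. If $j=\sum_ij^{(i)}$ is a sum of currents carried by the separate bodies, each $j^{(i)}_\mu$ is the product of $j_\mu$ with the displaced cutoff. So (\ref{four}) gives $\|j^{(i)}\|_\kappa\leq C\|j\|_\kappa$, which is the first estimate.

For the second, (\ref{four}) shows that the block $W_{ij}$ pairs the components of two currents through the kernel
\[
 \chi_i(x)\chi_j(y)\,\frac{e^{-\kappa|a_ix-a_jy|}}{4\pi|a_ix-a_jy|},
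\]
multiplied, for the vector components, by the relative rotation matrix. Every derivative of this kernel in $x,y,a$ is $O(e^{-3b\kappa/4})$. Expand it in a double Fourier series on a large cube. The coefficients and their $a$-derivatives are bounded by $e^{-3b\kappa/4}$ times any negative power of the wave numbers. The functional which pairs $j_\mu$ with $\chi_ie^{ip\cdot x}$ has norm at most $C(1+|p|+\kappa)$. Summing the trace norms of these rank one terms proves the second estimate.

For the third, use the identity
\[
 (1+\bR W)^{-1}=(1+\bX\Gamma)^{-1}(1+\bX)
 =\Gamma^{-1}+\Gamma^{-1/2}\big(1+\Gamma^{1/2}\bX\Gamma^{1/2}\big)^{-1}\Gamma^{-1/2}W .
\]
Here $\|W\|\leq N$. The operator $\Gamma^{1/2}\bX\Gamma^{1/2}$ is unitarily equivalent to the restriction of $X$ to $\operatorname{Ran}J$, so it is at least $-\theta$. This completes (\ref{est}), and we can state the main result.

\medskip\noindent\textbf{(II)} \emph{For either field, let $V_{i,n}$, $n=1,2,\dots$, be models of the bodies $K_1,\dots,K_N$ such that:}
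\begin{enumerate}
\item \emph{$V_{i,n}$ is localized in the $\epsilon_n$-neighbourhood of $K_i$, and $\epsilon_n\to0$;}
\item \emph{one stability constant $\theta<1$ serves for all $V_{i,n}$ and for all the assembled systems with $a\in\mathcal{A}$ (this is automatic for nonnegative models);}
\item \emph{$(h_0^2+V_{i,n}+\kappa^2)^{-1}\to G_{K_i}$ weakly, for each $i$ and each $\kappa>0$.}
\end{enumerate}
\emph{Then the interaction energies converge uniformly on $\mathcal{A}$, together with their derivatives of every order in $a$, to}
\begin{equation}\label{II}
 \E_C(a)=\frac1{2\pi}\int_0^\infty\log\det(1+\bP W)\,d\kappa ,
\end{equation}
\emph{which depends only on the sets $a_iK_i$. Such models exist for all compact sets $K_i$.}
\medskip

The essential step is that stability turns weak convergence into strong convergence. Fix $\kappa$ and one body, and drop its index. By (\ref{Rb}) the operators $R_n$ are uniformly bounded. Since $G_0^{1/2}$ has dense range, the third hypothesis and (\ref{GK}) give $R_n\to P$ weakly. For $\psi=P\psi$, the bound (\ref{Rb}) yields
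\[
 \|(1-R_n)\psi\|^2\leq(1-\theta)^{-1}\big(\psi,(1-R_n)\psi\big)\to0 .
\]
We may take $\epsilon_n$ decreasing. The projections $P_n$ of the closed $\epsilon_n$-neighbourhoods then decrease strongly to $P$, because a current supported in all these sets is supported in $K$. So $R_n(1-P)=R_n(P_n-P)\to0$ strongly. We conclude that
\begin{equation}\label{strong}
 \bR_n\to\bP,\qquad \bR_n-\bR_n^2\to\bP-\bP^2=0\qquad\text{strongly.}
\end{equation}

For fixed $\kappa$ and $\alpha$ the operators $\partial_a^\alpha W$, $a\in\mathcal{A}$, form a relatively compact set in the trace class. Hence (\ref{strong}) implies $\bR_n\partial_a^\alpha W\to\bP\partial_a^\alpha W$ and $(\bR_n-\bR_n^2)\partial_a^\alpha W\to0$ in trace norm, uniformly in $a$. By (\ref{est}) the inverses $(1+\bR_nW)^{-1}$ converge in norm. Each $a$-derivative of the integrand in (\ref{int}) is a finite sum of traces of products of these three kinds of operators, with at least one trace class factor. It therefore converges to the corresponding derivative of the integrand in (\ref{II}), and by (\ref{est}) it is bounded by $Ce^{-b\kappa/2}$ for all $n$. The undifferentiated logarithm obeys the same bound, because for a positive determinant
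\[
 |\log\det(1+T)|\leq\|T\|_1\max\{1,\|(1+T)^{-1}\|\}.
\]
Dominated convergence proves (\ref{II}). The determinant there equals that of $\bP\Gamma\bP$ on $\operatorname{Ran}\bP$, which involves only the sets $a_iK_i$.

To construct models, choose real currents $j_1,j_2,\dots$ whose span is dense among the currents supported in $K$. Let $\eta_n$ be mollifiers supported in balls of radii $\epsilon_n\to0$, and put
\[
 V_n=n\sum_{\alpha\leq n}\kb{\eta_n*j_\alpha}.
\]
For $\psi_n=G_0^{1/2}(\eta_n*j_\alpha)$ and $n\geq\alpha$ we have $X_n\geq n\kb{\psi_n}$, hence $(\psi_n,(1-R_n)\psi_n)\leq1/n$. Since $\psi_n\to G_0^{1/2}j_\alpha$, it follows that $(1-R_n)P\to0$ strongly. As before $R_n(1-P)\to0$. All three hypotheses hold, and (II) is proved.

Suppose the $K_i$ are boundaries of smooth obstacles, or of Lipschitz obstacles in the electromagnetic case. Then $\bP\Gamma\bP$ is the boundary layer operator normalized by its diagonal part, and (\ref{II}) is the relative trace energy of Refs.~\cite{hsw,sw}. The proof also shows that the zero-point interaction energy, the first term of (\ref{int}), has the same limit. The two prescriptions for the force differ in a fixed model, but they agree in every uniformly stable sharp limit.

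We turn to infinite plates at distance $a$. A model invariant along the planes acts at transverse momentum $k$ as an operator $v(k)$ on functions of $z$, and we impose our conditions on these operators for almost all $k$. As in Refs.~\cite{her,her2}, energies are taken per unit area, which means integrating over $d^2k/(2\pi)^2$. For $k\neq0$ the gap $|k|$ replaces Hardy's inequality, and (\ref{I}) and (\ref{int}) hold as before.

The kernel of $g$ is now $e^{-q|z-z'|}/2q$, with $q^2=\kappa^2+k^2$, and it factorizes when $z$ and $z'$ lie in different plates. With $b=a-2\epsilon_0$ we thus have $W=e^{-qb}W_0$, where $W_0$ is independent of $a$, has norm at most one, and has rank at most eight. We may take $\gamma=1-e^{-qb}$ in (\ref{est}). The $m$th $a$-derivative of the integrand in (\ref{int}) is then at most $C_mq^m\gamma^{-m-1}e^{-qb}$. This is integrable with respect to $d\kappa\,d^2k$, so the convergence in (II) holds for plates as well.

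A current supported on a plane is $c\,\delta(z)$. In the electromagnetic case $c$ must be tangential, since $\delta'$ has infinite norm in (\ref{four}). Hence $\det(1+\bP W)=(1-e^{-2qa})^\nu$, with $\nu=1$ for the scalar field and $\nu=2$ for the electromagnetic field, and
\begin{equation}\label{casimir}
 \Ei\to\frac{\nu}{4\pi^2}\int_0^\infty q^2\log(1-e^{-2qa})\,dq=-\frac{\nu\pi^2}{1440a^3},\qquad
 -\frac{d\Ei}{da}\to-\frac{\nu\pi^2}{480a^4}.
\end{equation}
For $\nu=2$ this is Casimir's force, with no anomalous term. An explicit electromagnetic example is $v_n(k)=n\kb{\eta_n}$, acting on the tangential components for $|k|\leq n$, and zero for $|k|>n$. Here $\eta_n$ is a mollifier in $z$. Each of these models has finite energy per area, since $X$ has rank at most two and norm at most $C_n\kappa^{-2}$.

It remains to see what happens without uniform stability. We do this for scalar plates with a fixed model and $a\to\infty$, the setting of Refs.~\cite{her,hs}. Let $v_1,v_2$ be real symmetric trace class operators in $L^2(\mathbb{R})$, independent of $k$ and localized in $I=[-\epsilon,\epsilon]$. Assume only that $-\partial_z^2+v_i\geq0$. The second plate is placed by $z\mapsto a-z$, so that each plate faces the gap with its side $z>0$.

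Consider one plate, and let $F(\varphi,u)=\int_I\varphi'u'+(\varphi,vu)$ on the real Sobolev space $H^1(I)$. Extending a function from $I$ by slowly decaying tails shows that $F\geq0$. So the assembled operator is nonnegative for all $a>2\epsilon$. As $v$ is bounded, every $k\neq0$ then has a stability constant below one, and (\ref{int}) applies. The null vectors of $F$ are the restrictions to $I$ of the bounded solutions of $(-\partial_z^2+v)\varphi=0$.

We call the plate \emph{opaque} if all these solutions vanish for $z\geq\epsilon$. A nonnegative $v$ is opaque unless it annihilates the constants. Opacity is generic: it holds when $F$ has no null vectors, and this is an open and dense condition, since one may add to $v$ a small multiple of the projection onto them. The distinction between the generic and the resonant case is well known in one-dimensional scattering \cite{thr}.

For $q>0$ let $u=e^{qz}+w$, with $w\in H^1(\mathbb{R})$, solve $(-\partial_z^2+v+q^2)u=0$. Define the reflection coefficient $r$ and the normalized energy $s$ of the scattered wave by
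\[
 w(z)=-r(q)\,e^{-qz}\quad(z\geq\epsilon),\qquad s(q)=\frac1{2q}\int(w'^2+q^2w^2)\,dz .
\]
The unit vector $\psi=(2q)^{1/2}G_0^{1/2}\delta(\cdot-\epsilon)$ satisfies $G_0^{1/2}R\psi=-(2q)^{-1/2}e^{-q\epsilon}w$. Hence $(\psi,R\psi)=re^{-2q\epsilon}$ and $\|R\psi\|^2=se^{-2q\epsilon}$. With $\epsilon_0=\epsilon$ we have $W_{12}=e^{-q(a-2\epsilon)}|\psi\rangle\langle\psi|$, and (\ref{int}) becomes
\begin{equation}\label{plates}
 \Ei(a)=\frac1{4\pi^2}\int_0^\infty q^2\Big[\log\big(1-r_1r_2e^{-2qa}\big)+\frac{2r_1r_2-s_1r_2-r_1s_2}{e^{2qa}-r_1r_2}\Big]dq .
\end{equation}
The first term is the usual Lifshitz formula; for nonlocal mirrors see Ref.~\cite{fos}.

The behaviour at large $a$ is decided at $q=0$. Write $\varphi_\pm=\varphi(\pm\epsilon)$. On $I$ the function $u$ is characterized by
\begin{equation}\label{weak}
 F(\varphi,u)+q^2\!\int_I\varphi u+q(\varphi_+u_++\varphi_-u_-)=2qe^{q\epsilon}\varphi_+\qquad\text{for all }\varphi\in H^1(I).
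\end{equation}
The left side defines a polynomial family of compact perturbations of the identity in $H^1(I)$, invertible for $q>0$. By the analytic Fredholm theorem $u$ is meromorphic in $q$. Putting $\varphi=u$ gives $F(u,u)+q^2\int_Iu^2\leq qe^{2q\epsilon}$, so $\|u\|_{H^1(I)}=O(q^{-1/2})$ as $q\downarrow0$. This excludes a pole. Therefore $u$ is analytic at $q=0$, and so are
\[
 r=e^{2q\epsilon}-e^{q\epsilon}u_+,\qquad
 qs=\tfrac12\int_I(w'^2+q^2w^2)+\tfrac12q\,(w_+^2+w_-^2).
\]
The value $u^0$ of $u$ at $q=0$ is a null vector of $F$. Put $\varphi=u^0$ in (\ref{weak}), divide by $q$ and let $q\to0$. This gives $(u^0_+)^2+(u^0_-)^2=2u^0_+$. Thus the two threshold constants
\begin{equation}\label{rs}
 \rho=r(0)=1-u^0_+,\qquad \sigma=\lim_{q\to0}qs=\tfrac12\int_I(\partial_zu^0)^2
\end{equation}
satisfy $\rho^2+(u^0_-)^2=1$. For an opaque plate $u^0_+=0$, hence also $u^0_-=0$. Then (\ref{weak}) reads $\int_Iu^0u=0$, so $u^0=0$. In this case $w=-1+O(q)$ in $H^1(I)$, the function $s$ is itself analytic, and $r(0)=s(0)=1$.

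\medskip\noindent\textbf{(III)} \emph{For every such pair of plates there is an asymptotic expansion $\Ei(a)\sim\sum_{m\geq2}c_ma^{-m}$, which may be differentiated any number of times, with}
\begin{equation}\label{c2}
 c_2=-\frac{\sigma_1\rho_2+\sigma_2\rho_1}{16\pi^2}\sum_{l=1}^\infty\frac{(\rho_1\rho_2)^{l-1}}{l^2}.
\end{equation}
\emph{If both plates are opaque, then, with $d=-\frac12[s_1'(0)+s_2'(0)]$,}
\begin{equation}\label{force}
 -\frac{d\Ei}{da}=-\frac{\pi^2}{480\,(a+d)^4}+O(a^{-6}).
\end{equation}
\emph{If both plates reflect long waves as Neumann plates do, $\rho_1=\rho_2=-1$, then $c_2\geq1/(48\epsilon)$, and this bound is optimal.}
\medskip

For the proof, split (\ref{plates}) by a smooth cutoff $\chi(q)$ which equals one near $q=0$ and has compact support. Away from $q=0$ the operators $R_i$ are uniformly bounded, so $|r_i|,s_i\leq Ce^{2q\epsilon}$. That part of the integral is exponentially small in $a$, with all its derivatives. In the other part put $y=1/a$ and $q=yt$. Its contribution to $4\pi^2a^2\Ei$ is
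\begin{equation}\label{yt}
 \int_0^\infty\chi(yt)\Big[yt^2\log\big(1-r_1r_2e^{-2t}\big)+\frac{t\,M(yt)\,e^{-2t}}{1-r_1r_2e^{-2t}}\Big]dt ,
\end{equation}
where $M(q)=q(2r_1r_2-s_1r_2-r_1s_2)$ is analytic. Since $|\rho_i|\leq1$, we have $|r_1r_2|\leq e^{Cq}$ on the support of $\chi$. For small $y$ the denominator is thus at least $1-e^{-t}$. Each differentiation in $y$ adds at most one power of the denominator, accompanied by a factor $t$. So every $y$-derivative of the integrand is bounded by a polynomial in $t$ times $e^{-t}$. Consequently (\ref{yt}) is smooth in $y$ up to $y=0$, and Taylor's formula gives the expansion. Its value at $y=0$, where $M(0)=-\sigma_1\rho_2-\sigma_2\rho_1$, gives (\ref{c2}).

For opaque plates $M(q)=q^2\sum_i[r_i'(0)-s_i'(0)]+O(q^3)$. The terms with $r_i'(0)$ cancel against the expansion of the logarithm, and (\ref{yt}) equals
\[
 y\int_0^\infty t^2\log(1-e^{-2t})\,dt+2d\,y^2\int_0^\infty\frac{t^3\,dt}{e^{2t}-1}+O(y^3).
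\]
The two integrals are $-\pi^4/360$ and $\pi^4/240$. So $c_2=0$, $c_3=-\pi^2/1440$ and $c_4=\pi^2d/480$, which is (\ref{force}).

If $\rho=-1$, then $u^0_+=2$ and $u^0_-=0$, and the Schwarz inequality gives $\sigma\geq1/\epsilon$. For two such plates $c_2=(\sigma_1+\sigma_2)/96\geq1/(48\epsilon)$. The Neumann models of Ref.~\cite{hs} are $v=-\kb{f'}$, with $\|f\|=1$ and $\int f\neq0$. For real $f$ they have $u^0(z)=2\int_{-\epsilon}^zf\big/\int f$, so that $c_2=1/[24(\int f)^2]$, in agreement with the value computed there. This approaches $1/(48\epsilon)$ as $f$ approaches a constant on $I$, and (III) is proved.

Finally, we show that even Dirichlet plates lose universality if the second hypothesis of (II) is dropped. Fix a length $\ell>0$. Let $\eta\geq0$ be an even mollifier supported in $I$, and put $f=\eta/\|\eta\|$ and $\zeta=(2\ell)^{-1/2}\int f$. Then $\zeta\to0$ as $\epsilon\to0$. For both plates take
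\[
 v=\epsilon^{-1}\kb{\eta}-(1-\zeta)\kb{f'} .
\]
Each plate, and the assembled system, is stable with $\theta=1-\zeta$. Put $\alpha_e=(\eta,G_0\eta)$ and $\alpha_o=(f',G_0f')=1-q^2(f,G_0f)$. Then $\alpha_e\to1/2q$, and the number $\Lambda=1-(1-\zeta)\alpha_o$ lies between $\zeta$ and $\zeta+q\ell\zeta^2$. By parity the two terms of $v$ decouple:
\[
 G_0-G=\frac{\kb{G_0\eta}}{\epsilon+\alpha_e}-\frac{1-\zeta}{\Lambda}\kb{G_0f'} .
\]
The first term tends in norm to its Dirichlet value. The second has norm at most $\ell\zeta/2q$, because $\|G_0f'\|^2\leq(\int f)^2/4q$. So the resolvents converge to the Dirichlet resolvent even in norm.

The two terms contribute additively to $r$ and $s$, with
\[
 r_e=\frac{(\eta,e^{qz})^2}{2q(\epsilon+\alpha_e)},\quad s_e=\frac{\alpha_e\,r_e}{\epsilon+\alpha_e},\qquad
 r_o=-\frac{(1-\zeta)\,q\,(f,e^{qz})^2}{2\Lambda},\quad s_o=-\frac{(1-\zeta)\,\alpha_o\,r_o}{\Lambda}.
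\]
Hence $r\to1$, but $s\to1+\ell q$. We also have $|r|\leq e^{q(2\epsilon+\ell\zeta)}$ and $s\leq(1+\ell q)e^{2q\epsilon}$. Dominated convergence in (\ref{plates}) and in its $a$-derivative gives
\begin{equation}
 \Ei(a)\to-\frac{\pi^2}{1440a^3}-\frac{\pi^2\ell}{480a^4},\qquad
 -\frac{d\Ei}{da}\to-\frac{\pi^2}{480a^4}-\frac{\pi^2\ell}{120a^5},
\end{equation}
with $\ell$ arbitrary. The limiting dynamics alone does not determine the backreaction force.

Some limits of these results should be noted. The adiabatic hypothesis and the choice of $H_0$ as the source of the force are taken from Ref.~\cite{her} and are not derived here. The spectral models of Refs.~\cite{her,her2} are not localized, so they are not special cases of ours. For general shapes we give no rate of convergence. The electromagnetic result of Ref.~\cite{her2} is not contradicted, because there one polarization is a softened Neumann field and no charges are present.

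Two lessons follow. First, the Dirichlet result was no accident: a margin of stability makes the backreaction force universal, whatever the shape of the bodies. Second, localized Neumann plates have no such margin, and their anomalous repulsion cannot be removed by a better choice of the model. A conductor need not be described in that way. Once its charges are included it can be modelled by a nonnegative perturbation, and the algebraic theory gives Casimir's electromagnetic force.

\end{document}
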